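\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\QQ{\mathbb Q}
\def\cD{\mathcal D}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\mm{\mathfrak m}
\def\pp{\mathfrak p}
\def\dd{\partial}
\def\Frac{\operatorname{Frac}}
\def\Sym{\operatorname{Sym}}
\def\gr{\operatorname{gr}}
\def\GL{\operatorname{GL}}
\def\tr{\operatorname{tr}}

\begin{document}

\title[Embeddings with prescribed curvature]{Smooth local embeddings with prescribed\\ metric and curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A smooth Riemannian $n$-manifold with a nondegenerate symmetric $4$-form is shown to have smooth local isometric embeddings, with that form as normal curvature, into Euclidean space of dimension $s+n-1$, where $s=\binom{n+1}{2}+\binom{n+3}{4}$.
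For generic data dimension $s+1$ is enough and dimension $s-1$ is not.
Curvature forms of every higher order are treated as well.
The proof uses differential algebra: an explicit solution of a limiting equation is lifted to a formally real differential field, over which the linearised equation has a differential right inverse.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent
The {\em normal curvature} of an isometric immersion $f$ of a Riemannian $n$-manifold into Euclidean space is the symmetric $4$-form $v\mapsto|\mathrm{II}_f(v,v)|^2$.
On a unit vector it gives the squared curvature of the image of the corresponding geodesic.
The problem of prescribing this form together with the metric was taken up by Gromov in~\cite[$\S$3.1.5]{pdr}; see also~\cite[$\S$2]{controlled}.
He showed that, in ambient dimension at least $\binom{n+1}{2}+3n+5$, the normal curvature of a free isometric immersion can be increased by any form in the interior of the cone spanned by fourth powers.
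The resulting immersions are of class $C^2$, and as he points out, for large $n$ they cannot in general be smooth.
Indeed, a smooth solution has to satisfy
$$s=\binom{n+1}{2}+\binom{n+3}{4}$$
independent equations.
The standard route to smooth solutions, which goes back to Nash~\cite{nash}, is to invert the linearised equations algebraically.
Here this needs the derivatives of $f$ of orders one to four to be independent, and so it needs dimension $\binom{n+4}{4}-1=s+n+\binom{n+2}{3}$.
We know of no smooth existence theorem for general data below that dimension, even a local one.

In this paper the cubic gap in the local problem is reduced to a linear one, and for generic data to a single dimension.
We prove that {\em every smooth metric and nondegenerate $4$-form are induced, near any given point, by a smooth embedding into $\RR^{s+n-1}$; for generic data $\RR^{s+1}$ suffices and $\RR^{s-1}$ does not}.
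Nondegeneracy is the pointwise positivity condition that the Gauss equation imposes on the curvature of any free immersion.
The same results hold when the lengths of the first $r$ derivatives of $f$ along geodesics are prescribed, for any $r\geq2$.
They are Theorems~\ref{main} and~\ref{generic} below.
We do not decide between $s$ and $s+1$ for generic data, and we do not know whether $n-1$ can be lowered for arbitrary data.

For example, for surfaces the algebraic method needs $\RR^{14}$, generic data need at least $\RR^8$, and we show that $\RR^9$ always suffices.

When only the metric is prescribed, much more is known.
Analytic metrics embed locally in dimension $\binom{n+1}{2}$ by Janet and Cartan~\cite{janet,cartan}, and smooth ones in dimension $\binom{n+1}{2}+n-1$ by Gromov~\cite{gromov72}.
Our first theorem is the counterpart of the latter.
Recently the Janet dimension has been reached for smooth metrics: see Long~\cite{long} for $n=4$, and for an account of work of Yang and Wang on $n\geq5$.
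These results do not prescribe the curvature on a neighbourhood.

Two difficulties have to be overcome.
The first is to produce a solution at which the linearisation has a differential right inverse, when there are too few dimensions for an algebraic one.
Magnifying the problem leads to a universal limiting equation, which is solved by real exponentials, but at these solutions a right inverse need not exist.
We deform one of them, by a version of Hensel's Lemma, into a solution that involves an arbitrary function.
An obstruction to invertibility would have to survive every variation of that function, and this forces a sum of squares to vanish (Proposition~\ref{nostress}).

The second is that having a differential right inverse is not an open condition, as the operators $1+\epsilon\,d/dx$ show, whereas the implicit function theorem requires openness.
We recover it from Nakayama's Lemma, by showing that the module of obstructions is finitely generated over the ring of differential polynomials (Proposition~\ref{finite}).
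This is where the extra $n-1$ dimensions are spent.

The only substantial analytic input is the Nash--Gromov implicit function theorem, which is recalled in~$\S$\ref{prelims}.

\bigskip
\section{Some Preliminaries on Curvature Forms and Linearisation}
\label{prelims}

\noindent
Fix integers $n\geq2$ and $r\geq2$, and set
$$s:=\sum_{k=1}^r\binom{n+2k-1}{2k},\qquad d:=\binom{n+r}{r}-1,\qquad m:=s-d.$$
Smooth means $C^\infty$, symmetric forms are identified with homogeneous polynomials on tangent spaces, and $j^\nu$ denotes the $\nu$-jet at the origin of $\RR^n$.

The {\em curvature forms} of an isometric immersion $f$ of a Riemannian $n$-manifold $(Z,g)$ into $\RR^q$ are
$$\Psi_k(f)(v):=\big|(f\circ\gamma_v)^{(k)}(0)\big|^2\qquad(1\leq k\leq r),$$
where $\gamma_v$ is the geodesic with initial velocity $v$.
Thus $\Psi_k(f)$ has degree $2k$, $\Psi_1(f)=g$, and $\Psi_2(f)$ is the normal curvature.
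We first put the problem of prescribing these forms into a shape that does not mention geodesics.

By a {\em chord structure} on $Z$ we mean a smooth symmetric function $\rho(x,y)$, defined near the diagonal of $Z\times Z$ and vanishing on it, taken modulo functions that vanish to order $2r+2$ along the diagonal.
A map $f$ induces the chord structure $|f(x)-f(y)|^2$.
Given a torsion-free connection $\nabla$, with geodesics $\gamma_v$, put
$$\Psi_k^\nabla(\rho)(v):=-\tfrac12\,\dd_a^k\dd_b^k\,\rho\big(\gamma_v(a),\gamma_v(b)\big)\big|_{a=b=0}.$$
The form $\Psi_1^\nabla(\rho)$ does not depend on $\nabla$.
If $\rho$ is induced by $f$, then $\Psi^\nabla_k(\rho)(v)=|(f\circ\gamma_v)^{(k)}(0)|^2$.

\begin{lemma}
\label{chord}
For each $\nabla$, the map $\rho\mapsto\big(\Psi_1^\nabla(\rho),\dots,\Psi_r^\nabla(\rho)\big)$ is a bijection between chord structures and tuples of smooth symmetric forms of degrees $2,4,\dots,2r$.
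\end{lemma}

\begin{proof}
Parametrise a neighbourhood of the diagonal by $(\exp_zu,\exp_z(-u))$.
Symmetry of $\rho$ means evenness in $u$, so a chord structure amounts to a tuple of forms $\rho_j$ of degree $2j$, with $\rho=\sum_{j=1}^r\rho_j(u)+O(|u|^{2r+2})$.
Along a geodesic, with $a=\tau+\upsilon$ and $b=\tau-\upsilon$, this reads
$$\rho\big(\gamma(a),\gamma(b)\big)=\sum_{j=1}^r\upsilon^{2j}\rho_j\big(\gamma'(\tau)\big)+O(\upsilon^{2r+2}).$$
Since $\dd_a\dd_b=\frac14(\dd_\tau^2-\dd_\upsilon^2)$, the form $\Psi_k^\nabla(\rho)$ is a nonzero constant multiple of $\rho_k$ plus a combination of symmetrised covariant derivatives of $\rho_1,\dots,\rho_{k-1}$.
Such a triangular transformation is invertible.
\end{proof}

Suppose we are given a metric $g$ and forms $\Psi_2,\dots,\Psi_r$ of degrees $4,\dots,2r$.
Taking for $\nabla$ the Levi-Civita connection of $g$, the lemma associates to these data a chord structure $\rho$.
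A map is isometric with the given curvature forms if and only if it induces $\rho$.

\begin{definition}
The data $(g,\Psi_2,\dots,\Psi_r)$ are {\em nondegenerate} at $x_0$ if, in local coordinates, the matrix
$$\Big(-\tfrac12\,\dd_x^\alpha\dd_y^\beta\rho(x_0,x_0)\Big)_{1\leq|\alpha|,|\beta|\leq r}$$
is positive definite.
\end{definition}

A change of coordinates replaces this matrix by a congruent one.
If $\rho$ is induced by $f$, it is the Gram matrix of the vectors $\dd^\alpha f(x_0)$.
So semidefiniteness is necessary for a solution to exist, and nondegeneracy says that these vectors are to be independent.

\begin{remark}
\label{gauss}
Let $r=2$, and let $\mathbb G$ be the unique symmetric bilinear form on $S^2T_{x_0}Z$ with
$$\mathbb G(v^2,v^2)=\Psi_2(v),\qquad \mathbb G(v^2,w^2)-\mathbb G(vw,vw)=g\big(\operatorname{Rm}(v,w)w,v\big).$$
Then nondegeneracy means that $\mathbb G$ is positive definite.
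Indeed, every Taylor polynomial of $\rho$ is induced by a polynomial map into some pseudo-Euclidean space.
The Gauss equation therefore applies, and shows that in normal coordinates the matrix above is $g\oplus\mathbb G$.
\end{remark}

From now on we work in a coordinate chart centred at $x_0$.
For maps $f,f'$ into $\RR^q$, define $B(f,f')=(B_1(f,f'),\dots,B_r(f,f'))$ by
$$B_k(f,f')(v):=\langle\dd_v^kf,\dd_v^kf'\rangle=\sum_{|\alpha|=|\beta|=k}\binom k\alpha\binom k\beta\langle\dd^\alpha f,\dd^\beta f'\rangle\,v^{\alpha+\beta},$$
where $\binom k\alpha=k!/\alpha!$.
Listing coefficients, we regard $B(f,f')$ as an $s$-tuple of functions indexed by the multi-indices $\gamma$ with $|\gamma|\in\{2,4,\dots,2r\}$.
By Lemma~\ref{chord} for the flat connection, $f$ induces $\rho$ if and only if
\begin{equation}
\label{eq}
B(f,f)=\Phi,\qquad\text{where }\ \Phi_k(v):=-\tfrac12\,\dd_{x,v}^k\dd_{y,v}^k\rho\big|_{x=y}.
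\end{equation}
We call $\Phi$ nondegenerate if the data are nondegenerate at the origin.
This is an open condition on $j^{2r}\Phi$.
The linearisation of~(\ref{eq}) at $f$ is $2L_f$, where $L_f(v):=B(f,v)$.

All our differential rings are $\RR$-algebras with commuting $\RR$-linear derivations $\dd_1,\dots,\dd_n$.
For such a ring $F$, let $\cD_F$ be the ring of linear differential operators over $F$, and let $P^*$ be the formal adjoint of a matrix $P$ over $\cD_F$.
If $F$ is a field, then $\cD_F$ is a left and right noetherian domain, and so has a skew field of fractions.
Let $R:=\RR\{f_1,\dots,f_q\}$ be the ring of differential polynomials in $q$ indeterminates.
Then $L_f$ is an $s\times q$ matrix over $\cD_R$.

\begin{definition}
A smooth map $f$ into $\RR^q$ is {\em $l$-regular} at $x$ if there are $\Delta\in R$ and a matrix $M$ over $\cD_{R[1/\Delta]}$ such that $LM=I$ holds identically over $R[1/\Delta]$, the operator $M$ has order at most $l$, the polynomial $\Delta$ involves only derivatives of order at most $l$, and $\Delta(f)(x)\neq0$.
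\end{definition}

This is an open condition on the $l$-jet of $f$.
It is preserved by adding a constant to $f$, by composing $f$ with an element of $\GL_q(\RR)$, and by translating or dilating the source.
This is because $L_{Cf}(v)=L_f(C^Tv)$, and because a dilation only multiplies each $B_k$ by a constant.

We use the implicit function theorem of Nash and Gromov in the following form~\cite[$\S\S$2.3.1--2.3.2]{pdr}.
{\em Consider a smooth differential operator, and the set of smooth sections whose jets lie in a given open subset of a finite jet space.
Suppose that on this set the linearisation has a right inverse which is a linear differential operator, with coefficients depending smoothly on a finite jet of the section.
Then the operator is an open map on this set for the fine $C^\infty$ topologies.}

\begin{lemma}
\label{solve}
Suppose $f$ is $l$-regular at $0$, $\Phi$ is smooth, and $j^{2(l+r)}\big(\Phi-B(f,f)\big)=0$.
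Then~(\ref{eq}) has a smooth solution near $0$.
\end{lemma}

\begin{proof}
Work first with formal power series, and let $\mm$ be the maximal ideal.
Suppose the error $e:=\Phi-B(f,f)$ has entries in $\mm^\nu$, with $\nu>2(l+r)$.
Then $v:=\frac12M_fe$ has entries in $\mm^{\nu-l}$, so $f+v$ has the same $l$-jet as $f$.
The error of $f+v$ is $-B(v,v)$, which has entries in $\mm^{2(\nu-l-r)}\subseteq\mm^{\nu+1}$.
Iterating gives a formal solution.

By Borel's theorem we may therefore assume that $f$ is smooth, that $\Delta(f)$ has no zero on a ball around $0$, and that $e$ is flat at $0$.
Let $\chi$ be a compactly supported function equal to $1$ near $0$.
As $\delta\to0$, the function $\chi(x/\delta)e$ tends to zero with all its derivatives, and its support stays in a fixed compact subset of the ball.
By the implicit function theorem, $B(f,f)+\chi(x/\delta)e$ is of the form $B(\tilde f,\tilde f)$ for small $\delta$.
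It equals $\Phi$ near $0$.
\end{proof}

\bigskip
\section{Stresses}
\label{stresses}

\noindent
As in~\cite[$\S$2.3.8]{pdr}, we look for a right inverse of $L_f$ by looking for a left inverse of its adjoint.
Integration by parts gives
$$L_f^*\sigma=(A_\sigma f_1,\dots,A_\sigma f_q),$$
where $\sigma=(\sigma_\gamma)$ is an $s$-tuple and $A_\sigma$ is the scalar self-adjoint operator
$$A_\sigma:=\sum_{k=1}^r(-1)^k\sum_{|\alpha|=|\beta|=k}\binom k\alpha\binom k\beta\,\dd^\beta\circ\sigma_{\alpha+\beta}\circ\dd^\alpha\ =:\sum_{1\leq|\gamma|\leq2r}c_\gamma\dd^\gamma.$$
Borrowing a term from rigidity theory, we call a solution of $L_f^*\sigma=0$ a {\em stress}.
Let
$$\cN:=\cD_R^s\big/\cD_R^q\,L_f^*$$
be the left $\cD_R$-module with generators $\sigma_\gamma$ and relations $A_\sigma f_i=0$.
For a homomorphism of differential rings $R\to F$, the module $F\otimes_R\cN$ has the same presentation over $\cD_F$.
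It vanishes if and only if $L_f$ has a right inverse over $\cD_F$.

Each $c_\gamma$ is a linear differential expression in $\sigma$ with rational constant coefficients.
Introduce variables $\eta=(\eta_1,\dots,\eta_n)$, and put
$$c(\eta):=\sum c_\gamma\eta^\gamma,\qquad \Theta:=\sum_i\dd_i\,\frac{\dd}{\dd\eta_i}.$$
For any polynomial $p$ in $\eta$, we write $p^{(j)}$ for its homogeneous part of degree $j$.

\begin{lemma}
\label{relations}
The following hold identically in $\sigma$.
\begin{itemize}
\item[(a)]
Each $\sigma_\gamma$ is a $\QQ$-linear combination of derivatives of the $c_{\gamma'}$.
In particular, $A_\sigma=0$ only if $\sigma=0$.
\item[(b)]
Let $r<j\leq2r$ and $e:=2r-j+1$.
Then $\Theta^ec^{(j)}$ is a $\QQ$-linear combination of the $\Theta^ic^{(j-e+i)}$ with $0\leq i<e$.
\end{itemize}
\end{lemma}

\begin{proof}
If $|\gamma|=2k$, then $c_\gamma$ is $(-1)^k\binom{2k}{\gamma}\sigma_\gamma$ plus derivatives of the $\sigma_{\gamma'}$ with $|\gamma'|>2k$.
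Part~(a) follows by descending induction.

Self-adjointness of $A_\sigma$ says that $c(\eta)=\exp(\Theta)\big(c(-\eta)\big)$, that is,
\begin{equation}
\label{sa}
c^{(b)}=\sum_{i\geq0}\frac{(-1)^{b+i}}{i!}\,\Theta^ic^{(b+i)}\qquad\text{for all }b.
\end{equation}
Put $b_0:=j-e=2j-2r-1$, a positive odd integer, and note that $2r-b_0=2e-1$.
Let
$$z_i:=\frac1{i!}\Theta^ic^{(b_0+i)}\quad(0\leq i\leq2e-1),\qquad z(t):=\sum_iz_it^i.$$
Applying $\Theta^i/i!$ to~(\ref{sa}) with $b=b_0+i$ gives $z_i=-\sum_{i'}(-1)^{i'}\binom{i'}{i}z_{i'}$.
In other words, $z(t)=-z(-1-t)$.

A rational polynomial of degree less than $2e$ with this symmetry is determined by its first $e$ coefficients.
Indeed, if these vanish then it is divisible by $t^e(1+t)^e$.
So the linear equations expressing the symmetry imply a relation giving $z_e$ as a $\QQ$-linear combination of $z_0,\dots,z_{e-1}$.
This is~(b).
\end{proof}

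For nonzero $\xi\in\CC^n$, let $V_\xi$ be the space of polynomials $p\in\CC[\eta]$ of degree at most $2r$, without constant term, such that
$$\Big(\xi\cdot\frac{\dd}{\dd\eta}\Big)^{2r-j+1}p^{(j)}=0\qquad\text{for }r<j\leq2r.$$
When $\xi=(1,0,\dots,0)$, this space is spanned by the nonconstant monomials $\eta_1^b\eta'^\beta$ with $2b+|\beta|\leq2r$, where $\eta'=(\eta_2,\dots,\eta_n)$.
Replacing $b$ by $2b$ or $2b+1$, according to the parity of $|\beta|$, matches these with the monomials of degrees $2,4,\dots,2r$.
By a linear change of variables, $\dim V_\xi=s$ for every $\xi$.
Let $W_\xi\subset V_\xi$ consist of the polynomials with no terms of degree at most $r$.
The $W_\xi$ form a vector bundle of rank $m>0$ over $\mathbb P^{n-1}(\CC)$.

\begin{definition}
A smooth map $f$ into $\RR^q$ is of {\em finite type} at $0$ if, for every nonzero $\xi\in\CC^n$, the map $V_\xi\to\CC^q$ given by $p\mapsto p(\dd)f(0)$ is injective.
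\end{definition}

\begin{proposition}
\label{finite}
Suppose $f$ is of finite type at $0$.
Then there is $\Delta_0\in R$, with $\Delta_0(f)(0)\neq0$, such that $\cN[1/\Delta_0]$ is a finitely generated $R[1/\Delta_0]$-module.
\end{proposition}

\begin{proof}
Let $\cN_l$ be the $R$-submodule spanned by the $\dd^\delta c_\gamma$ with $|\delta|\leq l$.
These exhaust $\cN$, by Lemma~\ref{relations}(a).
The associated graded module $\gr\cN$ is a module over $R[\xi_1,\dots,\xi_n]$, generated in degree zero by the classes $\bar c_\gamma$.
The defining relations of $\cN$, together with Lemma~\ref{relations}(b), give
$$\sum_\gamma(\dd^\gamma f_i)\,\bar c_\gamma=0\quad(1\leq i\leq q),\qquad\Big(\xi\cdot\frac{\dd}{\dd\eta}\Big)^{2r-j+1}\bar c^{(j)}=0\quad(r<j\leq2r),$$
the latter coefficientwise in $\eta$.
Let $\Gamma$ be the graded $R[\xi]$-module with these generators and relations, so that $\gr\cN$ is a quotient of $\Gamma$.

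Base change $\Gamma$ along the homomorphism $R\to\CC$ that evaluates at the jet of $f$ at $0$.
The dual of the fibre of the resulting $\CC[\xi]$-module at a point $\xi\neq0$ is $\{p\in V_\xi:p(\dd)f(0)=0\}$, which is zero.
Hence this finitely generated graded module vanishes in some degree $l\geq1$.
As $\Gamma_l$ is a finitely generated $R$-module, Nakayama's Lemma gives $\Delta_0\in R$ with $\Delta_0(f)(0)\neq0$ and $\Delta_0\Gamma_l=0$.
Since $\Gamma$ is generated in degree zero, $\Delta_0$ kills all higher degrees too.
Therefore $\cN[1/\Delta_0]=\cN_{l-1}[1/\Delta_0]$.
\end{proof}

We now give the criterion by which stresses will be excluded.
For a differential field $F$, the space $\Omega_F$ of K\"ahler differentials over $\RR$ is a left $\cD_F$-module, and $d$ commutes with the derivations; see Johnson~\cite{johnson}.

\begin{proposition}
\label{nostress}
Let $F$ be a formally real differential field and $f\in F^q$.
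Suppose we have a column $P\in\cD_F^q$ with $L_fP=0$, a $\cD_F$-linear map $\theta:\Omega_F\to\cD_F$, and a set $J\subseteq\{1,\dots,q\}$, such that
\begin{itemize}
\item[(i)] $\theta(df_i)=P_i$ for $i\in J$, and $\theta(df_i)=0$ for $i\notin J$,
\item[(ii)] $P_i\neq0$ for some $i\in J$.
\end{itemize}
Then $L_f$ has a right inverse over $\cD_F$.
\end{proposition}

\begin{remark}
The proof differentiates the stress equation with respect to $f$.
The finite-dimensional ancestor of this step is the fact that a self-stress of a generic framework is conormal to the variety of squared edge lengths; see Connelly~\cite{connelly}.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{nostress}]
Suppose $F\otimes_R\cN\neq0$, and let $E$ be the fraction field of its symmetric algebra over $F$.
This is a differential field extension of $F$, and the generators of $\cN$ give a nonzero stress $\sigma\in E^s$.
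Applying $d$ to $A_\sigma f_i=0$ yields
$$(L_f^*\,d\sigma)_i+A_\sigma\,df_i=0\qquad\text{in }\Omega_E.$$
Apply $P_i^*$ and sum over $i$.
The first terms cancel because $P^*L_f^*=(L_fP)^*=0$, and we are left with
$$\sum_iP_i^*A_\sigma\,df_i=0.$$
In characteristic zero the natural $\cD_E$-linear map $E\otimes_F\Omega_F\to\Omega_E$ is injective, so this relation already holds in $E\otimes_F\Omega_F$.
On that module $\theta$ extends to a $\cD_E$-linear map into $E\otimes_F\cD_F=\cD_E$.
Hence
\begin{equation}
\label{squares}
\sum_{i\in J}P_i^*A_\sigma P_i=0\qquad\text{in }\cD_E.
\end{equation}

Let $\mu$ be the largest order of the $P_i$ with $i\in J$, and let $p_i\in F[\xi]$ be their symbols of degree $\mu$.
By Lemma~\ref{relations}(a), $A_\sigma$ has a nonzero principal symbol $a\in E[\xi]$.
Taking the top order part of~(\ref{squares}) gives $a\sum_{i\in J}p_i^2=0$.
But the $p_i$ are not all zero, and $F(\xi)$ is formally real.
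This is a contradiction.
\end{proof}

\begin{corollary}
\label{genericregular}
If $q>s$, there are a nonzero $\Delta\in R$ and a matrix $M$ over $\cD_{R[1/\Delta]}$ with $LM=I$.
\end{corollary}

\begin{proof}
Let $F:=\Frac(R)$.
Since $q>s$, the matrix $L_f$ annihilates a nonzero column over the skew field of fractions of $\cD_F$.
Clearing denominators on the right gives a nonzero $P\in\cD_F^q$ with $L_fP=0$.
The module $\Omega_F$ is free on $df_1,\dots,df_q$, so we may define $\theta$ by $\theta(df_i)=P_i$.
Now apply Proposition~\ref{nostress}.
\end{proof}

\bigskip
\section{A Lifting Lemma over Formally Real Fields}
\label{lift}

\noindent
To use Proposition~\ref{nostress} on solutions of a given equation, we need solutions that involve an arbitrary function and that still generate a formally real field.
The following lemma supplies them.
In it $t$ is a constant for all the derivations.

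\begin{lemma}
\label{hensel}
Let $F$ be a formally real differential field, and let $\cP$ be an $s$-tuple of differential polynomials over $F[t]$ in $s$ unknowns.
Suppose $y^0\in F^s$ is a zero of $\cP|_{t=0}$, and that the linearisation $\Lambda$ of $\cP|_{t=0}$ at $y^0$ has left linearly independent rows over $\cD_F$.
Then there are a formally real differential field $F'\supseteq F$ and a zero $y\in F'[[t]]^s$ of $\cP$ with $y\equiv y^0\bmod t$.
\end{lemma}

\begin{remark}
Lifting a nonsingular solution through a nilpotent ideal, by solving one linear differential system at each step, is the method of the differential Hensel's Lemma of Le\'on S\'anchez and Moosa~\cite[Theorem~3.1]{lsm}, which extends an argument of Kolchin~\cite[Chapter~0, $\S$4]{kolchin}.
They work over a differentially closed field.
We need to preserve reality, and so we solve the linear systems in purely transcendental extensions.
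\end{remark}

\begin{proof}[Proof of Lemma~\ref{hensel}]
The rows of $\Lambda$ remain independent over any differential field $E\supseteq F$, since $\cD_E=E\otimes_F\cD_F$.

\begin{claim}
\label{linear}
For every such $E$ and every $b\in E^s$, the system $\Lambda z=b$ has a solution in a purely transcendental differential field extension of $E$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{linear}]
Let $\mathcal M$ be the quotient of the left $\cD_E$-module $\cD_E^s\oplus E$ by the submodule $\{(Q\Lambda,-Q(b)):Q\in\cD_E^s\}$.
Independence of the rows shows that the class $\mathbf 1$ of $(0,1)$ is nonzero, and it is killed by every $\dd_i$.
Hence $\Sym_E(\mathcal M)/(\mathbf 1-1)$ is a differential ring which, as an $E$-algebra, is a polynomial ring.
The images of the standard generators of $\cD_E^s$ solve the system, and we take the fraction field.
\end{proof}

Suppose $i\geq1$ and $y\in E[t]^s$ satisfies $y\equiv y^0\bmod t$ and $\cP(y)\equiv0\bmod t^i$.
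Then
$$\cP(y+t^iz)\equiv\cP(y)+t^i\Lambda z\mod t^{i+1}.$$
By the claim we can choose $z$, in a purely transcendental extension of $E$, so that this vanishes.
Iterate, and let $F'$ be the union of the fields obtained.
It is formally real, since purely transcendental extensions and unions of chains preserve this property.
\end{proof}

\bigskip
\section{The limiting equation}
\label{limit}

\noindent
Let $X:=(x^\alpha)_{1\leq|\alpha|\leq r}$, a polynomial map $\RR^n\to\RR^d$.
We will see in~$\S$\ref{embeddings} that, under magnification, every nondegenerate instance of~(\ref{eq}) converges to
\begin{equation}
\label{model}
2B(X,h)+B(w,w)=0,
\end{equation}
where $h$ takes values in $\RR^d$ and $w$ in $\RR^{q-d}$.
(For $r=1$ this would be the von K\'arm\'an system of plate theory.)
The linearisation of~(\ref{model}) at $(h,w)$ is $2L_{(X,w)}$.
We begin with some explicit solutions.

\begin{lemma}
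\label{exponentials}
There are nonzero $\kappa_1,\dots,\kappa_{m+n-1}\in\RR^n$ such that the functions $w_i^0:=e^{\kappa_i\cdot x}$ have the following properties.
\begin{itemize}
\item[(a)]
The map $(X,w_1^0,\dots,w^0_{m+n-1})$ is of finite type at $0$.
\item[(b)]
For $f=(X,w_1^0,\dots,w_m^0)$ we have $L_f=C(\dd)\circ U$, where $C$ is an $s\times s$ matrix of real polynomials with $\det C\neq0$, and $U$ is a matrix of real analytic functions, invertible everywhere.
\item[(c)]
For each $i$ there is a real analytic $h_i:\RR^n\to\RR^d$ with $2B(X,h_i)+B(w_i^0,w_i^0)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The equation $p(\dd)X(0)=0$ says that $p$ has no terms of degrees $1,\dots,r$, and $p(\dd)w_i^0(0)=p(\kappa_i)$.
So~(a) asks that no nonzero element of any $W_\xi$ vanish at all the $\kappa_i$.
The variety of tuples $([\xi],[p],\kappa_1,\dots,\kappa_{m+n-1})$, with $p\in W_\xi$ and all $p(\kappa_i)=0$, has dimension at most
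$$(n-1)+(m-1)+(n-1)(m+n-1)=n(m+n-1)-1.$$
Hence~(a) holds on a nonempty Zariski open set of tuples $(\kappa_i)$.
So does the condition that no nonzero element of $W_{(1,0,\dots,0)}$ vanish at all of $\kappa_1,\dots,\kappa_m$.
We choose nonzero real $\kappa_i$ satisfying both.

For~(b), note that the $A_\sigma x^\alpha$ are obtained from the $c_\gamma$ with $|\gamma|\leq r$ by a triangular polynomial matrix with nonzero constant diagonal, and that $A_\sigma w_i^0=w_i^0\,c(\kappa_i)$.
Thus $L_f^*$ is an invertible matrix of functions times the constant coefficient operator
$$\sigma\mapsto\big((c_\gamma)_{1\leq|\gamma|\leq r},\ c(\kappa_1),\dots,c(\kappa_m)\big).$$
We must show that this operator has nonzero determinant.
If not, it annihilates some nonzero $\sigma\in\RR[\xi]^s$, where $\dd_i$ acts on $\RR[\xi]$ as multiplication by $\xi_i$.
The corresponding $c_\gamma\in\RR[\xi]$ are not all zero, by Lemma~\ref{relations}(a).
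Let $l$ be the largest of their degrees, and let $p_\xi(\eta)$ be the part of $c(\eta)$ of degree $l$ in $\xi$.
Comparing top degrees in Lemma~\ref{relations}(b) shows that $p_\xi\in V_\xi$ for all $\xi\neq0$.
Moreover $p_\xi$ lies in $W_\xi$ and vanishes at $\kappa_1,\dots,\kappa_m$.
By the choice of these points, $p_\xi=0$ for all $\xi$ near $(1,0,\dots,0)$, and hence identically.
This contradicts the choice of $l$.

For~(c), put $\tau:=\kappa_i\cdot x$.
The powers $\tau,\dots,\tau^r$ are linear combinations of the components of $X$.
So it is enough to find functions $g_1,\dots,g_r$ of one variable with $2\sum_jB(\tau^j,g_j(\tau))=-B(e^\tau,e^\tau)$, that is,
$$2\sum_{j=k}^r(\tau^j)^{(k)}\,g_j^{(k)}(\tau)=-e^{2\tau}\qquad(1\leq k\leq r).$$
These equations are solved for $g_r,g_{r-1},\dots,g_1$ in turn by integration.
\end{proof}

\begin{theorem}
\label{regularmodel}
Let $q=s+n-1$.
There is an integer $l$ with the following property.
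For every $\nu$ there are polynomial maps $h$ and $w$ such that $j^\nu\big(2B(X,h)+B(w,w)\big)=0$ and $(X,w)$ is $l$-regular at $0$.
\end{theorem}

\begin{proof}
Let $F_0$ be the fraction field of the ring of real analytic germs at $0$, which is formally real.
By Lemma~\ref{exponentials}(c), the maps $w^0=(w^0_1,\dots,w^0_{m+n-1})$ and $h^0=\sum_ih_i$ solve~(\ref{model}) in $F_0$.
Let $u$ be a differential indeterminate over $F_0$, and set
$$w_i:=w_i^0\quad(m<i<m+n-1),\qquad w_{m+n-1}:=w^0_{m+n-1}+tu.$$
Then~(\ref{model}) becomes a system of $s$ equations over $F_0\langle u\rangle[t]$ in the $s$ unknowns $h,w_1,\dots,w_m$.
At $t=0$ its linearisation at $(h^0,w_1^0,\dots,w_m^0)$ is the operator $2C(\dd)\circ U$ of Lemma~\ref{exponentials}(b).
Its rows are independent, as one sees by multiplying on the right by $U^{-1}$ and then by the adjugate of $C$.
Lemma~\ref{hensel} gives a formally real $F'$ and a solution $(h,w)$ of~(\ref{model}) over $F'[[t]]$ that reduces to $(h^0,w^0)$ modulo $t$.

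Let $F$ be the differential subfield of $F'((t))$ generated over $\RR$ by $x$, $h$ and $w$.
It is formally real.
Map $R$ to $F$ by $f\mapsto(X,w)$, and let $\pp$ be the kernel.

\begin{claim}
\label{fibre}
$F\otimes_R\cN=0$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{fibre}]
The derivatives of $w_{m+n-1}=w^0_{m+n-1}+tu$ are algebraically independent over $\RR$, because those of $u$ are algebraically independent over $F_0(t)$.
Hence $dw_{m+n-1}$ is not a torsion element of the finitely generated $\cD_F$-module $\Omega_F$.
So there is a $\cD_F$-linear map from $\Omega_F$ to the skew field of fractions of $\cD_F$ that does not vanish on $dw_{m+n-1}$.
Multiplying on the right by a common denominator, we get a $\cD_F$-linear $\theta:\Omega_F\to\cD_F$ with $\theta(dw_{m+n-1})\neq0$.

Each $dx_i$ is killed by $\dd_1$, and $\cD_F$ is a domain.
Therefore $\theta(dx_i)=0$, and so $\theta(dX)=0$.
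Let $P$ be the column $(\theta(dh),\theta(dw))$.
Applying $d$ and then $\theta$ to~(\ref{model}) gives $L_{(X,w)}P=0$.
Proposition~\ref{nostress} now applies, with $J$ the set of indices of the components of $w$.
\end{proof}

By Lemma~\ref{exponentials}(a) and Proposition~\ref{finite}, there is $\Delta_0\in R$, not vanishing on the jet of $(X,w^0)$ at $0$, such that $\cN[1/\Delta_0]$ is finitely generated.
Reducing modulo $t$ shows that $\Delta_0\notin\pp$.
So $\cN_\pp$ is a finitely generated $R_\pp$-module, and by Claim~\ref{fibre} and Nakayama's Lemma it is zero.
Hence some $\Delta\in R\setminus\pp$ kills all the generators $\sigma_\gamma$, and $L$ has a right inverse $M$ over $\cD_{R[1/\Delta]}$.
Let $l$ bound the orders of $\Delta$ and $M$.

Now fix $\nu$, and let $N\geq\max(\nu+r,l)$.
Consider the $\RR$-subalgebra of $F$ generated by $x$, by the derivatives of $h$ and $w$ of order at most $N$, and by $1/\Delta(X,w)$.
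It is finitely generated and contained in a formally real field.
By the Artin--Lang theorem~\cite[Theorem~4.1.2]{bcr}, it has an $\RR$-algebra homomorphism to $\RR$.
The images of the generators define a point $x_1\in\RR^n$ and the $N$-jets at $x_1$ of polynomial maps $h^1$ and $w^1$.
These satisfy~(\ref{model}) at $x_1$ together with its derivatives of order at most $\nu$, and $\Delta(X,w^1)(x_1)\neq0$.

It remains to move $x_1$ to the origin.
We have $X(x+x_1)=C_1X(x)+X(x_1)$ for some $C_1\in\GL_d(\RR)$.
By the invariance properties of regularity, the maps $C_1^Th^1(x+x_1)$ and $w^1(x+x_1)$ are as required.
\end{proof}

\bigskip
\section{Embeddings with prescribed curvature}
\label{embeddings}

\noindent
We first make precise the sense in which~(\ref{model}) is the limit of~(\ref{eq}).

\begin{lemma}
\label{rescale}
Let $h^0$ and $w^0$ be smooth germs at $0$, with values in $\RR^d$ and $\RR^{q-d}$.
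Suppose that $j^\nu\big(2B(X,h^0)+B(w^0,w^0)\big)=0$, and that $v\mapsto j^\nu L_{(X,w^0)}v$ is surjective onto the space of $\nu$-jets.
Let $\Phi$ be nondegenerate and $N\geq\nu+r$.
Then for all small $\epsilon>0$ there are a polynomial map $f^\epsilon$ into $\RR^q$ and a matrix $C_\epsilon\in\GL_q(\RR)$ such that
$$j^\nu\big(B(f^\epsilon,f^\epsilon)-\Phi\big)=0,\qquad\lim_{\epsilon\to0}j^N\big(C_\epsilon f^\epsilon(\epsilon x)\big)=j^N(X,w^0).$$
\end{lemma}

\begin{proof}
Let $\rho$ represent the chord structure corresponding to $\Phi$, and put
$$K(x,y):=\tfrac12\big(\rho(x,0)+\rho(0,y)-\rho(x,y)\big).$$
Then $K$ is symmetric, $K(x,0)=0$, and $\Phi_k(v)=\dd_{x,v}^k\dd_{y,v}^kK|_{x=y}$.
Let $K_{\alpha\beta}$ be the coefficient of $x^\alpha y^\beta$ in the Taylor series of $K$.
By nondegeneracy, $G:=(K_{\alpha\beta})_{1\leq|\alpha|,|\beta|\leq r}$ is positive definite.
Define a polynomial map $Y$ into $\RR^d$ by
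$$(GY)_\alpha:=\sum_{1\leq|\beta|\leq2r}K_{\alpha\beta}\,x^\beta\qquad(1\leq|\alpha|\leq r).$$
Then $Y=X+O(|x|^{r+1})$.
It follows that $Y(x)^TGY(y)$ and $K(x,y)$ have the same coefficient of $x^\alpha y^\beta$ whenever $|\alpha|\leq r$ and $|\beta|\leq2r$, and symmetrically.
Both vanish when $x=0$ or $y=0$, so they agree in all total degrees up to $2r+1$.
Consequently $E:=\Phi-B(Y,GY)$ satisfies
\begin{equation}
\label{error}
E_k=O(|x|^{2r+2-2k}).
\end{equation}

Let $S_\epsilon$ be the diagonal matrix with entries $\epsilon^{|\alpha|}$, and put
$$Y_\epsilon(x):=S_\epsilon^{-1}Y(\epsilon x),\qquad T_\epsilon:=\epsilon^{2r+1}S_\epsilon^{-1}G^{-1}S_\epsilon^{-1},\qquad E^\epsilon_k(x):=\epsilon^{2k-2r-1}E_k(\epsilon x).$$
Then $Y_\epsilon$, $T_\epsilon$ and, by~(\ref{error}), $j^\nu E^\epsilon$ are polynomial in $\epsilon$.
Their values at $\epsilon=0$ are $X$, $0$ and $0$ respectively.
We look for $f$ in the form
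\begin{equation}
\label{ansatz}
f(\epsilon x)=\Big(G^{1/2}S_\epsilon\big(Y_\epsilon+T_\epsilon h\big)(x),\ \epsilon^{r+1/2}\,w(x)\Big).
\end{equation}
Note that $S_\epsilon GS_\epsilon T_\epsilon=\epsilon^{2r+1}I$, and that $B_k$ is multiplied by $\epsilon^{2k}$ under the dilation.
Expanding, we find that $j^\nu\big(B(f,f)-\Phi\big)=0$ is equivalent to
$$j^\nu\big(2B(Y_\epsilon,h)+B(h,T_\epsilon h)+B(w,w)-E^\epsilon\big)=0.$$

Regard this as a finite system of equations in $\epsilon$ and in polynomials $h,w$ of degree at most $N$.
At $\epsilon=0$ it is solved by the Taylor polynomials of $h^0$ and $w^0$.
Its differential in $(h,w)$ at that solution is $2j^\nu L_{(X,w^0)}$, which is surjective.
The ordinary implicit function theorem gives solutions $(h^\epsilon,w^\epsilon)$ converging to that one as $\epsilon\to0$.
Define $f^\epsilon$ by~(\ref{ansatz}).
Up to an invertible linear map, $f^\epsilon(\epsilon x)$ is $(Y_\epsilon+T_\epsilon h^\epsilon,w^\epsilon)$, whose $N$-jet converges to that of $(X,w^0)$.
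\end{proof}

\begin{theorem}
\label{main}
Let $(Z,g)$ be a smooth Riemannian $n$-manifold, and let $\Psi_2,\dots,\Psi_r$ be smooth symmetric forms of degrees $4,\dots,2r$.
Suppose these data are nondegenerate at $x_0$.
Then some neighbourhood of $x_0$ has a smooth isometric embedding $f$ into $\RR^{s+n-1}$ with $\Psi_k(f)=\Psi_k$ for $k=2,\dots,r$.
\end{theorem}

\begin{proof}
We must solve~(\ref{eq}) near $0$ with $q=s+n-1$.
Let $l$ be given by Theorem~\ref{regularmodel}, put $\nu:=2(l+r)$, and take the corresponding $h$ and $w$.
Since $L_{(X,w)}$ has a right inverse near $0$, it is surjective onto $\nu$-jets.
So Lemma~\ref{rescale} applies, with $N=\nu+r$.
Regularity is open, and invariant under dilations and $\GL_q(\RR)$, so $f^\epsilon$ is $l$-regular at $0$ for small $\epsilon$.
Lemma~\ref{solve} now gives a smooth solution near $0$.
It is an immersion because it induces $g$, and hence it is an embedding on a smaller neighbourhood.
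\end{proof}

For generic data the dimension can be determined to within one.

\begin{theorem}
\label{generic}
There is an integer $\nu$, depending only on $n$ and $r$, such that the set of nondegenerate $\nu$-jets has a dense open subset $\mathcal U$ with the following property.
If $\Phi$ is smooth and $j^\nu\Phi\in\mathcal U$, then near $0$ equation~(\ref{eq}) has
\begin{itemize}
\item[(a)] a smooth solution with values in $\RR^{s+1}$, and
\item[(b)] no smooth solution with values in $\RR^{s-1}$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $q=s+1$.
Take $\Delta$ and $M$ from Corollary~\ref{genericregular}, and let $l$ bound their orders.
Choose $\nu\geq2(l+r)$ so large that
\begin{equation}
\label{count}
(s-1)\binom{n+\nu+r}{n}<s\binom{n+\nu}{n}.
\end{equation}
Let $\pi$ be the polynomial map $j^{\nu+r}f\mapsto j^\nu B(f,f)$.
It is a submersion on the dense open set where $\Delta\neq0$, because $L_f$ has a right inverse there.
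So the image $\mathcal U_1$ of this set is open, and is dense in the image of $\pi$.

The image of $\pi$ contains every nondegenerate jet.
To see this, apply Lemma~\ref{rescale} to $w^0=(w_1^0,\dots,w_m^0,0)$ and $h^0=h_1+\dots+h_m$, taken from Lemma~\ref{exponentials}.
The surjectivity hypothesis follows from Lemma~\ref{exponentials}(b) and Cramer's rule, since the nonzero constant coefficient operator $\det C(\dd)$ is surjective on polynomials.
Thus $\mathcal U_1$ meets the nondegenerate jets in a dense open set.
If $j^\nu\Phi\in\mathcal U_1$, then~(a) holds by Lemma~\ref{solve}.

For maps into $\RR^{s-1}$, inequality~(\ref{count}) says that the source of the corresponding map $\pi$ has smaller dimension than its target.
Its image therefore lies in a proper algebraic subset.
We obtain $\mathcal U$ by removing that subset from the nondegenerate part of $\mathcal U_1$.
\end{proof}

We end with two consequences for $r=2$.
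Put $q(n):=\binom{n+1}{2}+\binom{n+3}{4}+n-1$, so that $q(2)=9$ and $q(3)=23$.
Recall that an immersion is {\em free} if its first and second partial derivatives are linearly independent at every point.

\begin{corollary}
Let $Z$ be a smooth manifold of dimension $n\geq2$, and let $x_0\in Z$.
\begin{enumerate}
\item[(i)]
For every smooth free immersion of $Z$ into a Euclidean space of any dimension, some neighbourhood of $x_0$ has a smooth embedding into $\RR^{q(n)}$ with the same induced metric and the same normal curvature.
\item[(ii)]
For every smooth metric $g$ on $Z$ and all sufficiently large $\lambda$, some neighbourhood of $x_0$ has a smooth isometric embedding into $\RR^{q(n)}$ that takes every geodesic to a curve of constant curvature $\lambda$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The data of a free immersion are nondegenerate, so Theorem~\ref{main} applies.

(ii) Take $\Psi_2(v)=\lambda^2g(v,v)^2$.
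In an orthonormal frame at $x_0$, the form $\mathbb G$ of Remark~\ref{gauss} takes a symmetric matrix $S$ to
$$\tfrac13\lambda^2\big((\tr S)^2+2\tr(S^2)\big)$$
plus a quadratic form in $S$ that depends only on the curvature of $g$.
This is positive definite for large $\lambda$, and Theorem~\ref{main} applies again.
\end{proof}

\end{document}
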